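\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\Perf}{\mathrm{Cat}_{\infty}^{\mathrm{perf}}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\fSpec}{\mathrm{Spec}^{\mathrm{fin}}}
\newcommand{\oSpec}{\mathrm{Spec}_{\otimes}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ol}{\overline}
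\newcommand{\ang}[1]{{\left\langle{#1}\right\rangle}}
\numberwithin{equation}{section}

\begin{document}

\title{The Relative Matsui Spectrum via Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 18N60, 14F08}
\keywords{Matsui spectrum, Balmer spectrum, thick submodule, Verdier quotient}

\begin{abstract}
We give a short proof of Matsukawa's main theorem on the relative Matsui spectrum of a stable \(\infty\)-category with an action.
The theorem says that this spectrum is universal among spaces classifying thick submodules and that, for admissible actions, it maps to the spectrum of the base, with fibers computed by subquotients.
The known proof passes through ind-completions, commuting localization functors, and tensor idempotents.
We replace these tools by one orthogonality lemma in a Verdier quotient.
For a rigid commutative base, the argument gives a morphism to the Balmer spectrum without a noetherian hypothesis.
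\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spectrum translates questions about subcategories of a triangulated category into questions about subsets of a space.
Balmer~\cite{Ba} built such a space from the prime ideals of a tensor triangulated category.
Matsui~\cite{Ma} found a notion of prime that requires no tensor product, and the resulting space has been applied to derived categories of varieties by Hirano--Ouchi~\cite{HO} and Ito--Matsui~\cite{IM}.
Matsukawa~\cite{Mk} brought the two theories together by attaching a ringed space, the \emph{relative Matsui spectrum}, to a stable \(\infty\)-category \(D\) on which a monoidal stable \(\infty\)-category \(S\) acts.

In this paper, we give a simpler proof of the main theorem of \cite{Mk}, namely the universality of this spectrum and its structure as a space over the spectrum of \(S\).
The terminology is recalled in Section~\ref{sec:construction} and in Definitions~\ref{def:support} and~\ref{def:admissible}.

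\begin{thm}\label{thm:main}
Let \((D,S,B)\) be a datum. For a prime submodule \(P\subset D\), put
\[
\pi(P)=\{s\in S\mid s\otimes D\subset P\}.
\]
\begin{enumerate}
\item Submodules of \(D\) are determined by their supports in \(\Spc(D,S)\), and \(\Spc(D,S)\) is the universal support datum.
\item If the datum is admissible, then \(\pi\) is a continuous map
\[
\fSpec(D,S,B)\longrightarrow\Spec(S,S,S).
\]
For a \(B\)-linear action, it is naturally a morphism of ringed spaces.
\item If the datum is admissible and \(Z\subset W\subset\Spc(S,S)\) are specialization-closed, then there is a natural continuous bijection
\[
\pi^{-1}(W\setminus Z)\longrightarrow \Spc\bigl(\Idem(D(W)/D(Z)),S\bigr).
\]
\item If \(S\) is commutative and rigid, then \(\pi\) defines a morphism from \(\fSpec(D,S,B)\) to the Balmer spectrum \(\oSpec(S)\).
If \(\oSpec(S)\) is also topologically noetherian, then it coincides with \(\Spec(S,S,S)\), the datum is admissible, and the map in \textup{(3)} is a homeomorphism whenever \(W\) is closed.
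\end{enumerate}
\end{thm}

This contains \cite[Theorems~3.2, 4.3, 6.2, 6.5 and Corollary~6.4]{Mk}, together with the admissibility of rigid and of smashing data \cite[Proposition~6.8]{Mk}.
The first assertion of (4) removes the noetherian hypothesis made there.
The \(B\)-linearity in (2) is tacit in \cite{Mk}, where it is needed to define the map of structure sheaves.
It is automatic for commutative \(S\), and it cannot be omitted in general (Example~\ref{ex:linear}).

In \cite{Mk}, universality is proved by translating the problem into one about ind-completions of semilattices.
The morphism to the base and its fibers are obtained from the theory of commuting localizations of \(\mathrm{Ind}(D)\), whose basic lemmas are quoted without proof.
The case of a rigid base requires, in addition, Miller's theorem on finite localizations and computations with tensor idempotents.
The closest other treatment is due to Krause~\cite[Section~3]{Kr}, \cite[Section~1]{Kr2}, who proves the relevant distributive law for central subcategories by means of cohomological functors and Mayer--Vietoris sequences.

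Our proof uses none of these constructions.
Universality is checked directly on points.
Parts (2)--(4) rest on the equivalence
\begin{equation}\label{eq:intro}
J\cap K\subset Q\quad\Longleftrightarrow\quad \Hom_{D/Q}(J,K)=0,
\end{equation}
where \(J\) is a submodule cut out by a closed subset of the base and \(K,Q\) are arbitrary submodules.
It is proved by inspecting a single fraction.
The right-hand side is preserved when one forms thick closures, and this supplies all the distributivity that the theorem needs.

Several ingredients have earlier sources.
The existence of enough primes is Birkhoff's maximality argument~\cite{Bi}, as in \cite[Lemma~2.3]{Mk}.
Regarding a point of a support datum as a subcategory is the method of Balmer~\cite{Ba} and Balmer--Ocal~\cite{BO}; see also Gratz--Stevenson~\cite{GS}.
The factorization condition behind \eqref{eq:intro} goes back to Verdier~\cite[II.2.3]{Ve}, and orthogonality in the quotient by \(Q=J\cap K\) was studied by J{\o}rgensen--Kato~\cite{JK}.
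Our simplification comes from letting \(Q\) vary, and in particular from taking it to be a prime.
We retain from \cite{Mk} the choice of a minimal closed subset in the proof of (2) and the formula for the map of structure sheaves.

Section~\ref{sec:construction} recalls the spectrum, and Section~\ref{sec:universality} proves (1).
Section~\ref{sec:orthogonality} contains the orthogonality lemma, from which we deduce (2)--(4) in Section~\ref{sec:base}.
Section~\ref{sec:examples} gives two examples concerning structure sheaves; they are not used in the proof.
We do not revisit the geometric computations of \cite[Section~7]{Mk}.

\section*{Assumptions and Notations}

We write \(\Perf\) for the \(\infty\)-category of small idempotent complete stable \(\infty\)-categories, and \(\Idem\) for idempotent completion.
Groups \(\Hom\), exact triangles, and factorizations of morphisms are taken in homotopy categories.

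Let \(Q\) be a thick subcategory of \(D\in\Perf\), and let \(q:D\to\Idem(D/Q)\) be the canonical functor.
We use the following standard properties of quotients.
\begin{enumerate}
\item[(V1)] Every morphism \(a\to b\) of \(D/Q\) is a fraction \(u^{-1}f\), where \(f:a\to b'\) and \(u:b\to b'\) are morphisms of \(D\) and the cone of \(u\) lies in \(Q\).
A morphism of \(D\) vanishes in \(D/Q\) if and only if it factors through an object of \(Q\) \cite[Section~2.1]{Ne}.
\item[(V2)] Inverse image under \(q\) identifies the thick subcategories of \(\Idem(D/Q)\) with those of \(D\) containing \(Q\).
For each \(b\in\Idem(D/Q)\), the object \(b\oplus b[1]\) is in the essential image of \(q\).
See \cite[Proposition~II.2.3.1]{Ve} and the proof of \cite[Proposition~3.13]{Ba}.
\item[(V3)] If an algebra \(R\) in \(\Perf\) acts on \(D\) and preserves \(Q\), then the action descends to the quotient.
For every \(R\)-module \(E\in\Perf\), composition with \(q\) identifies \(\Fun_R(\Idem(D/Q),E)\) with the full subcategory of \(\Fun_R(D,E)\) consisting of functors that vanish on \(Q\).
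Here \(\Fun_R\) denotes exact \(R\)-linear functors.
See \cite[Section~5.1]{BGT} and \cite[Corollary~4.2.3.5]{Lu}.
\end{enumerate}
The only other result we quote is that every quasi-compact open subset of a Balmer spectrum is the complement of the support of one object \cite[Proposition~2.14]{Ba}.

\section{Construction}\label{sec:construction}
In this section, we recall the definitions of \cite{Mk} and fix notation.

\begin{defn}
A \emph{datum} \((D,S,B)\) is a homomorphism \(B\to S\) of algebras in \(\Perf\) together with a left \(S\)-module \(D\in\Perf\).
We omit \(B\) when it plays no role.
A \emph{submodule} of \(D\) is a thick subcategory preserved by all the functors \(s\otimes-\), \(s\in S\).

The action is \emph{\(B\)-linear} if \(s\mapsto s\otimes-\) is given as an exact functor \(S\to\Fun_B(D,D)\) taking \(1\) to \(\Id_D\).
\end{defn}

The action is canonically \(B\)-linear if \(S\) is commutative, or if \(B\) is commutative and \(S\) is a \(B\)-algebra.

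We write \(\ang{a}\) for the submodule generated by an object \(a\).
The join \(\bigvee_i K_i\) of submodules is the thick closure of their union.
For a subset \(A\subset S\) and a submodule \(K\subset D\), let \(AK\) be the submodule generated by the objects \(s\otimes k\) with \(s\in A\) and \(k\in K\), and put \(sK=\{s\}K\).
Since \(\{s\mid s\otimes K\subset AK\}\) is a submodule of \(S\), replacing \(A\) by the submodule it generates does not change \(AK\).

\begin{defn}
For a submodule \(P\subset D\), let \(\ol P\) be the intersection of all submodules strictly containing \(P\), the empty intersection being \(D\).
We call \(P\) \emph{prime} if \(\ol P\neq P\).
Let \(\Spc(D,S)\) be the set of primes, and for an object or a collection of objects \(C\) put
\[
\Supp(C)=\{P\in\Spc(D,S)\mid P\text{ does not contain }C\}.
\]
The sets \(\Supp(a)\), \(a\in D\), generate the closed sets of \(\Spc(D,S)\).
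For a set \(U\) of primes, put
\[
I_U=\bigcap_{P\in U}P,\qquad D_U=\Idem(D/I_U).
\]
The \emph{relative Matsui spectrum} \(\Spec(D,S,B)\) is \(\Spc(D,S)\) with the sheaf associated to \(U\mapsto\Nat_B^0(\Id_{D_U},\Id_{D_U})\), the endomorphism ring of the identity in \(\Fun_B(D_U,D_U)\).
The ringed space \(\fSpec(D,S,B)\) is obtained in the same way after declaring the sets \(\Supp(sD)\), \(s\in S\), to be closed as well.
\end{defn}

\begin{rem}\label{rem:base}
For \(D=S=B\), property (V3) shows that evaluation at the unit
\[
\Fun_S(S_U,S_U)\longrightarrow\Fun_S(S,S_U)\simeq S_U
\]
is fully faithful.
Thus the structure sheaf of \(\Spec(S,S,S)\) is associated to \(U\mapsto\End_{S_U}(1)\).

For commutative \(S\), the points of the Balmer spectrum \(\oSpec(S)\) are the proper submodules \(\mathfrak p\subset S\) such that \(s\otimes t\in\mathfrak p\) implies \(s\in\mathfrak p\) or \(t\in\mathfrak p\).
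Its supports, its topology, and the categories \(S_U\) are given by the formulas above, and its structure sheaf is again associated to \(U\mapsto\End_{S_U}(1)\) \cite[Definitions~2.1 and~6.1]{Ba}.
\end{rem}

\section{Universality}\label{sec:universality}
In this section, we prove Theorem~\ref{thm:main}(1) for an arbitrary datum \((D,S)\).

\begin{thm}[Classification of submodules]\label{thm:classification}
Every submodule \(I\subset D\) satisfies
\[
I=\{a\in D\mid\Supp(a)\subset\Supp(I)\}.
\]
\end{thm}
\begin{proof}
The inclusion \(\subset\) is clear.
If \(a\notin I\), Zorn's lemma gives a submodule \(P\supset I\) that is maximal subject to \(a\notin P\).
Then \(a\in\ol P\), so \(P\) is prime, and \(P\in\Supp(a)\setminus\Supp(I)\).
\end{proof}

\begin{defn}[{\cite[Definition~3.1]{Mk}}]\label{def:support}
A \emph{support datum} is a \(T_0\)-space \(X\) with subsets \(\sigma(a)\subset X\), \(a\in D\), subject to the following conditions.
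\begin{enumerate}
\item We have \(\sigma(a[1])=\sigma(a)\), \(\sigma(s\otimes a)\subset\sigma(a)\), and \(\sigma(a\oplus b)=\sigma(a)\cup\sigma(b)\).
An exact triangle \(a\to b\to c\) gives \(\sigma(b)\subset\sigma(a)\cup\sigma(c)\).
\item The map \(I\mapsto\sigma(I):=\bigcup_{a\in I}\sigma(a)\) is injective on submodules.
\item The sets \(\sigma(a)\) generate the closed sets of \(X\).
\end{enumerate}
A \emph{map} \((X',\sigma')\to(X,\sigma)\) is a continuous map \(f\) with \(f^{-1}(\sigma(a))=\sigma'(a)\) for all \(a\).
A support datum is \emph{universal} if it is initial for these maps.
\end{defn}

\begin{thm}[Universality]\label{thm:universality}
The pair \((\Spc(D,S),\Supp)\) is the universal support datum.
\end{thm}
\begin{proof}
It satisfies (2) by Theorem~\ref{thm:classification}, and the other conditions by definition.

Let \((X,\sigma)\) be a support datum, and put \(K_x=\{a\mid x\notin\sigma(a)\}\) for \(x\in X\).
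By (1), this is a submodule if it is nonempty.
By (3) and the \(T_0\)-property, it determines \(x\).
A map \(f:\Spc(D,S)\to X\) respects supports exactly when \(K_{f(P)}=P\) for all \(P\), and it is then continuous by (3).
So it suffices to show that each prime \(P\) is some \(K_x\).
By (2), there is a point \(x\in\sigma(\ol P)\setminus\sigma(P)\).
Then \(K_x\) contains \(P\) but not \(\ol P\), whence \(K_x=P\).
\end{proof}

\section{Orthogonality in Localizations}\label{sec:orthogonality}
In this section, we prove \eqref{eq:intro} and apply it to primes.

For submodules \(J,K,Q\subset D\), write \(J\perp_Q K\) if \(\Hom_{D/Q}(j,k)=0\) for all \(j\in J\) and \(k\in K\).
This relation is preserved by arbitrary joins in \(J\) and in \(K\), because the left and right orthogonals of a class closed under shifts are thick.
In particular, we may join \(Q\) to both sides.
An object lying on both sides has zero identity in \(D/Q\), so
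\begin{equation}\label{eq:meet}
J\perp_Q K\quad\Longrightarrow\quad (J\vee Q)\cap(K\vee Q)=Q.
\end{equation}

\begin{defn}
A submodule \(J\subset D\) is \emph{composable} if, for every submodule \(K\), each morphism \(j\to k\) with \(j\in J\) and \(k\in K\) factors through an object of \(J\cap K\).
\end{defn}

In the language of \cite[Definition~5.5]{Mk}, this says that all the pairs \((K,J)\) are composable.

\begin{lem}[Orthogonality]\label{lem:orthogonality}
A submodule \(J\) is composable if and only if, for all submodules \(K\) and \(Q\),
\[
J\cap K\subset Q\quad\Longrightarrow\quad J\perp_Q K.
\]
In particular, a join of composable submodules is composable.
\end{lem}
\begin{proof}
Let \(J\) be composable and \(J\cap K\subset Q\).
For \(j\in J\) and \(k\in K\), write a morphism \(j\to k\) of \(D/Q\) as \(u^{-1}f\), with \(f:j\to k'\) and an exact triangle
\[
k\xrightarrow{\ u\ }k'\xrightarrow{\ v\ }c,\qquad c\in Q.
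\]
The morphism \(vf\) factors as \(j\to z\to c\) with \(z\in J\cap Q\).
Let \(w:j'\to j\) be the fiber of \(j\to z\).
Then \(j'\in J\), and \(w\) is invertible in \(D/Q\).
Since \(vfw=0\), we have \(fw=uh\) for some \(h:j'\to k\).
Now \(h\) factors through an object of \(J\cap K\subset Q\), so \(u^{-1}f=hw^{-1}=0\) in \(D/Q\).

For the converse, take \(Q=J\cap K\) and use (V1).
The last assertion holds because \(\perp_Q\) is preserved by joins.
\end{proof}

\begin{cor}\label{cor:prime}
Let \(J\) be composable, and let \(P\) be a prime with \(J\not\subset P\).
Then a submodule \(K\) is contained in \(P\) if and only if \(J\cap K\) is.
\end{cor}
\begin{proof}
If \(J\cap K\subset P\), then \((J\vee P)\cap(K\vee P)=P\) by Lemma~\ref{lem:orthogonality} and \eqref{eq:meet}.
As \(J\vee P\) contains \(\ol P\), the submodule \(K\vee P\) does not, and so it equals \(P\).
The converse is trivial.
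\end{proof}

\begin{prop}\label{prop:restriction}
If \(J\) is composable, then \(P\mapsto J\cap P\) is a bijection from \(\Supp(J)\subset\Spc(D,S)\) onto \(\Spc(J,S)\).
\end{prop}
\begin{proof}
For a submodule \(Q\subset J\), let \(Q^\sharp\) be the join of all submodules \(K\subset D\) with \(J\cap K\subset Q\).
Lemma~\ref{lem:orthogonality} gives \(J\perp_Q Q^\sharp\).
Hence, by \eqref{eq:meet},
\[
J\cap Q^\sharp=Q,\qquad\text{and}\qquad K\subset Q^\sharp\iff J\cap K\subset Q.
\]

Let \(Q\) be a prime of \(J\).
Every submodule \(K\supsetneq Q^\sharp\) satisfies \(J\cap K\supsetneq Q\), and therefore contains \(\ol Q\), formed in \(J\).
Since \(\ol Q\not\subset Q^\sharp\), the submodule \(Q^\sharp\) is a prime of \(D\) not containing \(J\).

Conversely, let \(P\in\Supp(J)\) and \(Q=J\cap P\).
Then \(Q^\sharp=P\) by Corollary~\ref{cor:prime}.
Every submodule \(L\) with \(Q\subsetneq L\subset J\) satisfies \(L^\sharp\supsetneq P\), so \(L=J\cap L^\sharp\) contains \(J\cap\ol P\).
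Since \(\ol P\not\subset Q^\sharp\), we have \(J\cap\ol P\not\subset Q\).
Thus \(Q\) is prime, and the two assignments are mutually inverse.
\end{proof}

\section{The Morphism to the Base}\label{sec:base}
In this section, we prove parts (2), (3), and (4) of Theorem~\ref{thm:main}, in this order.
For a specialization-closed subset \(Z\subset\Spc(S,S)\), put
\[
S_Z=\{s\in S\mid\Supp(s)\subset Z\},\qquad D(Z)=S_ZD.
\]
Theorem~\ref{thm:classification} gives \(S_{\Supp(s)}=\ang{s}\), and hence \(D(\Supp(s))=sD\).

\begin{defn}[{\cite[Definition~6.1]{Mk}}]\label{def:admissible}
The datum is \emph{admissible} when the following hold, with \(Z,W,Z_i\) ranging over closed subsets of \(\Spc(S,S)\):
\begin{enumerate}
\item[(a)] the space \(\Spc(S,S)\) is noetherian;
\item[(b)] \(D(Z)\) is composable;
\item[(c)] \(D(Z\cap W)=D(Z)\cap D(W)\);
\item[(d)] \(D(\bigcup_iZ_i)=\bigvee_iD(Z_i)\) for every family \(\{Z_i\}\).
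\end{enumerate}
\end{defn}

\begin{thm}[The morphism to the base]\label{thm:base}
For an admissible datum, \(\pi\) is a continuous map \(\fSpec(D,S,B)\to\Spec(S,S,S)\), and it is naturally a morphism of ringed spaces if the action is \(B\)-linear.
For every specialization-closed subset \(W\subset\Spc(S,S)\), we have
\begin{equation}\label{eq:preimage}
\pi^{-1}(W)=\Supp(D(W)).
\end{equation}
\end{thm}
\begin{proof}
Let \(P\) be a prime.
Since \(D(\Spc(S,S))=D\not\subset P\), condition (a) gives a minimal closed subset \(Z\) with \(D(Z)\not\subset P\).
Applying (d) to the closures of the points of \(Z\), we see by minimality that \(Z=\ol{\{y\}}\) for some \(y\).
For closed \(W\), conditions (b) and (c) and Corollary~\ref{cor:prime}, with \(J=D(Z)\), give the first equivalence in
\[
D(W)\not\subset P\iff D(Z\cap W)\not\subset P\iff Z\subset W\iff y\in W.
\]
The second is the minimality of \(Z\).
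For \(W=\Supp(s)\), this says that \(sD\subset P\) if and only if \(s\in y\).
Thus \(\pi(P)=y\) is prime, and \eqref{eq:preimage} holds for closed \(W\).
By (d), it holds for unions of closed sets.
The next lemma completes the proof.
\end{proof}

\begin{lem}\label{lem:sheaves}
Let \(Y\) be \(\Spec(S,S,S)\) or, for commutative \(S\), the Balmer spectrum.
If \(\pi(P)\in Y\) for every prime \(P\), then \(\pi:\fSpec(D,S,B)\to Y\) is continuous.
For a \(B\)-linear action, it is naturally a morphism of ringed spaces.
\end{lem}
\begin{proof}
The inverse image of the support of \(s\) is the closed set \(\Supp(sD)\).

Let \(U\subset Y\) be open, let \(V=\pi^{-1}(U)\), and let \(q:D\to D_V\) be the quotient functor.
If \(s\in I_U\), then \(sD\subset P\) for all \(P\in V\), so \(q(s\otimes-)=0\).
Therefore \(s\mapsto q(s\otimes-)\) induces an exact functor \(S_U\to\Fun_B(D,D_V)\) taking \(1\) to \(q\).
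It gives a ring homomorphism
\[
\End_{S_U}(1)\longrightarrow\Nat_B^0(q,q)\cong\Nat_B^0(\Id_{D_V},\Id_{D_V}),
\]
where the isomorphism is (V3).
These homomorphisms commute with restriction, by the uniqueness of factorizations through quotients.
By Remark~\ref{rem:base}, sheafification gives the required morphism.
\end{proof}

\begin{thm}[Fibers]\label{thm:fibers}
Let \((D,S)\) be admissible, and let \(Z\subset W\) be specialization-closed subsets of \(\Spc(S,S)\).
Give \(F=\pi^{-1}(W\setminus Z)\) the topology induced from \(\Spc(D,S)\).
Then \(P\mapsto D(W)\cap P\) induces a continuous bijection
\[
F\longrightarrow\Spc\bigl(\Idem(D(W)/D(Z)),S\bigr).
\]
\end{thm}
\begin{proof}
By (b), (d), and Lemma~\ref{lem:orthogonality}, the submodule \(D(W)\) is composable.
By \eqref{eq:preimage}, the set \(F\) consists of the primes that contain \(D(Z)\) but not \(D(W)\).
Proposition~\ref{prop:restriction} identifies them with the primes of \(D(W)\) containing \(D(Z)\), and (V2) identifies these with the primes of \(\Idem(D(W)/D(Z))\).
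Since \(b\) and \(b\oplus b[1]\) have the same support, (V2) also shows that the generating closed sets of the target correspond exactly to the sets
\begin{equation}\label{eq:closed}
F\cap\Supp(a),\qquad a\in D(W).
\end{equation}
These are closed in \(F\).
\end{proof}

For the rest of this section, \(S\) is commutative and \emph{rigid}, that is, every object \(s\) has a dual \(s^\vee\).
For \(D=S\), the composability in the next lemma is due to Krause and Vashaw; see \cite[Section~4]{Kr}.

\begin{lem}\label{lem:rigid}
For every subset \(A\subset S\), the submodule \(AD\) is composable, and \(AD\cap K=AK\) for every submodule \(K\subset D\).
\end{lem}
\begin{proof}
Let \(s\in A\), \(d\in D\), and \(k\in K\).
As \(s^\vee\) is a retract of \(s^\vee\otimes s\otimes s^\vee\), we have \(s^\vee\otimes k\in AK\).
On any category with an \(S\)-action, evaluation and coevaluation make \(s\otimes-\) left adjoint to \(s^\vee\otimes-\).
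Hence
\[
\Hom_{D/AK}(s\otimes d,k)\cong\Hom_{D/AK}(d,s^\vee\otimes k)=0.
\]
The objects \(s\otimes d\) generate \(AD\) as a thick subcategory, so \(AD\perp_{AK}K\).
By \eqref{eq:meet}, the inclusion \(AK\subset AD\cap K\) is an equality, and (V1) then gives composability.
\end{proof}

\begin{thm}[Rigid bases]\label{thm:rigid}
Let \((D,S,B)\) be a datum with \(S\) commutative and rigid.
\begin{enumerate}
\item The map \(\pi\) defines a morphism \(\fSpec(D,S,B)\to\oSpec(S)\).
\item If \(\oSpec(S)\) is topologically noetherian, then it coincides with \(\Spec(S,S,S)\), and the datum is admissible.
\item In the situation of \textup{(2)}, the bijection of Theorem~\ref{thm:fibers} is a homeomorphism whenever \(W\) is closed.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The submodule \(\pi(P)\) is proper because \(P\neq D\).
If \(s\otimes t\in\pi(P)\), then Lemma~\ref{lem:rigid} gives \(sD\cap tD=s(tD)=(s\otimes t)D\subset P\).
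By Corollary~\ref{cor:prime}, one of \(s,t\) lies in \(\pi(P)\).
Now apply Lemma~\ref{lem:sheaves}.

(2) For \(D=S\) we have \(\pi(P)=P\), so (1) shows that \(\Spc(S,S)\) is a subspace of \(\oSpec(S)\).
As the latter is noetherian, each of its closed subsets is the support of an object \cite[Proposition~2.14]{Ba}.
Given \(\mathfrak p\in\oSpec(S)\), choose \(s\) whose support is the closure of \(\{\mathfrak p\}\).
Then \(s\notin\mathfrak p\).
For every \(t\notin\mathfrak p\), the support of \(t\) contains that of \(s\), so \(s\in\ang{t}\) by Theorem~\ref{thm:classification}.
Thus \(s\) lies in every submodule strictly containing \(\mathfrak p\), and \(\mathfrak p\in\Spc(S,S)\).
By Remark~\ref{rem:base}, the two ringed spaces coincide, which also proves (a).

Lemma~\ref{lem:rigid} gives (b), as well as the nontrivial inclusion in (c):
\[
D(Z)\cap D(W)=S_Z(S_WD)\subset(S_Z\cap S_W)D=D(Z\cap W).
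\]
Since each closed set \(Z_i\) is the support of an object, \(\bigvee_iS_{Z_i}\) has support \(\bigcup_iZ_i\).
It therefore equals \(S_{\bigcup_iZ_i}\) by Theorem~\ref{thm:classification}, and (d) follows.

(3) Write \(W=\Supp(s)\), so that \(D(W)=sD\).
For every \(a\in D\), Lemma~\ref{lem:rigid} gives \(sD\cap\ang{a}=\ang{s\otimes a}\).
Hence \(F\cap\Supp(a)=F\cap\Supp(s\otimes a)\) by Corollary~\ref{cor:prime}.
Thus the sets \eqref{eq:closed} generate all the closed sets of \(F\).
\end{proof}

The rigid data and the smashing data of \cite[Definition~6.1]{Mk} have a commutative rigid base with noetherian Balmer spectrum, so Theorem~\ref{thm:rigid} applies to both.
This completes the proof of Theorem~\ref{thm:main}.

\section{Examples}\label{sec:examples}
In this section, we explain why Theorem~\ref{thm:main} mentions \(B\)-linearity and why it is stated for ringed spaces.

\begin{example}\label{ex:linear}
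Let \(D=\perf(\mathbb C)\), and let \(S=B\) be the algebra of \(\mathbb R\)-linear exact endofunctors of \(D\).
As a category, \(S\simeq\perf(\mathbb C\otimes_{\mathbb R}\mathbb C)\) is a product of two copies of \(\perf(\mathbb C)\), which are interchanged by composition with complex conjugation.
So the only proper submodule of \(S\) or of \(D\) is zero, both spectra are points, and the datum is admissible.

The ring of functions on \(\Spec(S,S,S)\) is \(\End_S(1)=\mathbb C\).
An \(S\)-linear endomorphism of \(\Id_D\) commutes with conjugation, so evaluation at the object \(\mathbb C\) maps the ring of functions on \(\fSpec(D,S,S)\) to \(\mathbb R\).
There is no ring homomorphism \(\mathbb C\to\mathbb R\), and hence no morphism of ringed spaces \(\fSpec(D,S,S)\to\Spec(S,S,S)\).
\end{example}

\begin{example}
It is stated without proof in \cite[Remark~2.9]{Mk} that the spectrum is locally ringed when \(S=B\).
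This requires an additional hypothesis.
Let \(k\) be a field, \(S=B=\perf(k)\), and \(D=\bigoplus_{n\geq0}\perf(k)\).
The primes are obtained by omitting one summand, so \(\Spc(D,S)\) is \(\mathbb N\) with the cofinite topology.
The structure sheaf is \(U\mapsto k^U\).
The characteristic function of \(\{0\}\) is an idempotent different from \(0\) and \(1\) in the stalk at \(0\), so this stalk is not local.
\end{example}

\end{document}
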